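# A greedy proof of the Jordan–Hölder theorem for valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berenstein and Grigoriev proved that two well-ordered injective valuations have a common adapted basis, and that a canonical sub-multiplicative bijection matches their values. We give a short self-contained proof. List all nonzero vectors in lexicographic order of their two values, and delete each vector spanned by earlier ones. One cancellation shows that the remaining basis is adapted to both valuations, and the bijection can be read off from it. The same construction works without injectivity and under a weaker order hypothesis.

## 1. The theorem and earlier proofs

Let $V$ be a vector space of any dimension over a field $k$. A *valuation* is a map $\nu$ from $V\setminus\{0\}$ to a totally ordered set such that, with the convention $\nu(0)=-\infty$,
$$\nu(\lambda x)=\nu(x)\quad(\lambda\in k^\times),\qquad \nu(x+y)\le\max(\nu(x),\nu(y)).$$
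It is *well-ordered* if its image $\nu(V\setminus\{0\})$ is well-ordered. A basis is *adapted* to $\nu$ if its elements have distinct values. The valuation is *injective* if it has an adapted basis.

If $V$ is an algebra, an *algebra valuation* is a valuation into an ordered partial semigroup such that, whenever $\nu(x)\circ\nu(y)$ is defined, we have $xy\neq0$ and $\nu(xy)=\nu(x)\circ\nu(y)$.

The main theorem of [BG] consists of Theorems 1.7–1.9 there, with the vector space version in §4.4.

**Theorem 1 (Berenstein–Grigoriev).** *Let $\nu,\nu'$ be well-ordered injective valuations on $V$, with images $C,C'$. Put*
$$K(c)=\min\{\nu'(x):\nu(x)=c\},\qquad K'(c')=\min\{\nu(x):\nu'(x)=c'\}.$$

*(a) There is a basis $B$ adapted to both $\nu$ and $\nu'$.*

*(b) The maps $K:C\to C'$ and $K':C'\to C$ are mutually inverse, and $K(\nu(b))=\nu'(b)$ for all $b\in B$.*

*(c) For algebra valuations, $K(c\circ d)\le K(c)\circ K(d)$ whenever both products are defined.*

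### Earlier proofs

In finite dimension, (a) says that two complete flags have a common basis. Steinberg's proof by induction on the dimension is reproduced in [GU, §5]. Other proofs choose complements among the intersections of two filtrations [R], or choose minimum-weight bases layer by layer and count ranks [HG, §3]. For two ascending chains indexed by $\mathbb N$, [KK, Lemma 2.1] uses a decomposition of quiver representations.

For Theorem 1 in full generality, the simplest earlier proof I know is the original one [BG, §4.8]. It has three parts.

1. A spanning lemma says that any system of representatives of the values is a basis. This rests on a descent by repeated cancellation of leading terms.
2. Two nested minimizations and another cancellation give $K'K=\mathrm{id}$.
3. A minimizer is chosen for each value, and the first two parts show that these vectors form a common adapted basis.

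### What is new

The proof below needs neither the spanning lemma nor the nested minimization. Its only transfinite ingredient is the textbook construction of a Hamel basis, and it cancels a leading term just once. It uses no associated graded spaces, complements or dimension counts.

The exchange idea comes from coding theory. Forney [F, §4.2] uses it to show that a shortest basis of a linear system is compatible with both the starting and the ending times of trajectories. His argument decreases a numerical length, which is not available for abstract valuations. Our observation is that any well-order increasing in both values can replace length, and that this one greedy basis then gives all of Theorem 1.

Section 2 is the complete proof. Sections 3 and 4 give an extension and further consequences.

## 2. Proof of Theorem 1

We first unpack the definitions. If $\nu(x)<\nu(y)$, then $\nu(x+y)=\nu(y)$, because $y=(x+y)-x$. Hence, in any adapted basis,
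$$\nu(x)=\max\{\nu(e): e\text{ occurs in the expansion of }x\}\qquad(x\ne0).\tag{1}$$
Two vectors with the same value therefore have the same leading basis vector, which can be cancelled:
$$\nu(a)=\nu(b)\ne-\infty\quad\Longrightarrow\quad\nu(b-\lambda a)<\nu(b)\ \text{ for some }\lambda\in k.\tag{2}$$
The same statements hold for $\nu'$.

**The basis.** Well-order $V\setminus\{0\}$ lexicographically by the pair $(\nu(x),\nu'(x))$, breaking ties by an arbitrary well-order. Let
$$B=\{x\neq 0: x\text{ is not in the span of the vectors preceding it}\}.$$
This is a basis, as it is for any well-order. The last vector in a linear relation cannot lie in $B$, so $B$ is independent. The first vector outside the span of $B$ would belong to $B$, so $B$ spans.

**(a)** Suppose that $a$ precedes $b$ in $B$ and that one of the two valuations agrees on them. By the choice of order, the other valuation is no larger on $a$ than on $b$. Apply (2) to the valuation that agrees. The resulting vector $y=b-\lambda a$ is nonzero. Compared with $b$, it has a smaller value for one valuation and no larger value for the other, so $y$ precedes $b$. Then $b=y+\lambda a$ is spanned by earlier vectors, a contradiction.

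**(b)** By (a), formula (1) holds in $B$ for both valuations. Thus $\nu$ and $\nu'$ map $B$ bijectively onto $C$ and $C'$. If $b\in B$ and $\nu(x)=\nu(b)$, then $b$ occurs in $x$, so $\nu'(x)\ge\nu'(b)$. Equality holds for $x=b$, so $K(\nu(b))=\nu'(b)$. In the same way, $K'(\nu'(b))=\nu(b)$.

**(c)** As in [BG], take $a,b\in B$ with $\nu(a)=c$ and $\nu(b)=d$. Then $\nu(ab)=c\circ d$, so
$$K(c\circ d)\le\nu'(ab)=K(c)\circ K(d).\qquad\blacksquare$$

## 3. The same proof under weaker hypotheses

Call a basis *orthogonal* for $\nu$ if (1) holds in it. Its elements may have equal values. Write $p(x)=(\nu(x),\nu'(x))$, and compare such pairs coordinatewise.

**Theorem 2.** *Let $\nu,\nu'$ be any valuations on $V$ such that every nonempty subset of $p(V\setminus\{0\})$ has a minimal element. Then $V$ has a basis $B$ orthogonal for both. If either valuation satisfies (2), then $B$ is adapted to it. If both do, all conclusions of Theorem 1 hold.*

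The hypothesis holds whenever both valuations are well-ordered.

*Proof.* Well-order $V\setminus\{0\}$ by transfinite recursion, always choosing next a vector whose pair is minimal among those remaining. Then $x$ precedes $y$ whenever $p(x)<p(y)$. Define the basis $B$ as before.

Suppose that (1) fails, say for $\nu$. Then there is a combination
$$y=\lambda_1b_1+\dots+\lambda_rb_r$$
of distinct elements of $B$, with nonzero coefficients, such that $\nu(y)<m:=\max_i\nu(b_i)$. Deleting the terms of value less than $m$ preserves this inequality, so we may assume that $\nu(b_i)=m$ for all $i$.

Let $b_r$ be the last of these vectors. It has the largest $\nu'$-value among them, so $\nu'(y)\le\nu'(b_r)$. Also $\nu(y)<\nu(b_r)$, so the nonzero vector $y$ precedes $b_r$. But $b_r$ is spanned by $y,b_1,\dots,b_{r-1}$, a contradiction. The argument for $\nu'$ is symmetric.

If a valuation satisfying (2) agreed on distinct $a,b\in B$, then some $b-\lambda a$ would violate (1). So $B$ is adapted to such a valuation. Finally, the proofs of (b) and (c), including the existence of the minima, used only a common adapted basis. $\blacksquare$

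**Examples.** Let $V$ be a subspace of $k[t,t^{-1}]$. Let $\nu$ be the highest exponent and $\nu'$ the negative of the lowest exponent. Neither valuation need be well-ordered. Theorem 2 still applies, because $\nu+\nu'$ takes values in $\mathbb Z_{\ge0}$. Ordering by this sum gives a shortest basis in the sense of [F].

On the other hand, it is not enough for just one valuation to be well-ordered. On $k[t]$, keep $\nu'$ as above. Define $\nu$ by (1), giving the basis vectors $(t-1)t^n$ the values $n\ge0$ and the basis vector $1$ the value $\omega$. Both valuations are injective, and $\nu$ is well-ordered. But $\nu(t^n)=\omega$ and $\nu'(t^n)=-n$ for all $n\ge 0$, so $K(\omega)$ does not exist.

## 4. Two further results of Berenstein and Grigoriev

### Subspaces and quotients

Theorem 2 allows the second valuation to have only two values. This gives the restriction and quotient theorems of [BG, §2.8], together with the spanning lemma.

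**Corollary 3.** *Let $\nu$ be a well-ordered injective valuation on $V$ with image $C$. Let $I\subseteq V$ be a subspace, and put $J=\nu(I\setminus\{0\})$.*

*(i) The restriction of $\nu$ to $I$ is injective. The formula $\bar\nu(x+I)=\min\nu(x+I)$ defines an injective valuation on $V/I$ with image $C\setminus J$. If $\nu(x)\in C\setminus J$, then $\bar\nu(x+I)=\nu(x)$.*

*(ii) If $\nu(x_c)=c$ for each $c\in C\setminus J$, then the classes $x_c+I$ form an adapted basis of $V/I$.*

*(iii) Suppose that $\nu$ is an algebra valuation and $I$ is a two-sided ideal. Then $J$ is an ideal of $C$, and $\bar\nu$ is an algebra valuation onto $C\setminus J$, where products that fall in $J$ are left undefined.*

*Proof.* (i) Let $\nu'$ be $0$ on $I\setminus\{0\}$ and $1$ outside $I$, and take $B$ from Theorem 2. It is adapted to $\nu$, and orthogonality for $\nu'$ says that $B\cap I$ spans $I$. Thus $\nu$ maps $B\cap I$ bijectively onto $J$, and $B\setminus I$ bijectively onto $C\setminus J$.

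Within a coset of $I$, the coordinates on $B\cap I$ vary freely and the others are fixed. Therefore, for $x\notin I$,
$$\bar\nu(x+I)=\max\{\nu(b): b\in B\setminus I\text{ occurs in }x\}.$$
This proves (i).

(ii) Run the proof of Theorem 1 on $V/I$ with both valuations equal to $\bar\nu$. Break ties so that $x_c+I$ is the first vector of value $c$. Its predecessors all have smaller values, so it lies in the greedy basis. That basis has only one vector of each value, so it consists exactly of these classes.

(iii) If $x$ or $y$ lies in $I$ and $\nu(x)\circ\nu(y)$ is defined, this product equals $\nu(xy)\in J$. So $J$ is an ideal, and $C\setminus J$ inherits an associative partial product.

Now choose representatives $x,y$ of least value in two nonzero cosets. If $\nu(x)\circ\nu(y)$ is defined and lies outside $J$, then (i) gives
$$\bar\nu(xy+I)=\nu(xy)=\bar\nu(x+I)\circ\bar\nu(y+I).\qquad\blacksquare$$

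Take $V$ to be a polynomial or free algebra on finitely many generators, and $\nu$ the leading monomial in degree-lexicographic order. Corollary 3 then gives Theorems 1.1 and 1.2 of [BG]. That is, every finitely generated algebra has an injective valuation onto the complement of an ideal in a free monoid, and in the commutative case also onto the complement of an ideal in $\mathbb Z_{\ge0}^m$.

### Preservation of commutation forms

Let $q\in k^\times$ not be a root of unity, and let $\nu$ be an algebra valuation into the lexicographically ordered monoid $\mathbb Z_{\ge0}^m$. Say that $\nu$ has the integer-valued *commutation form* $\Lambda$ if, for all nonzero $x,y$,
$$\nu\bigl(xy-q^{\Lambda(\nu(x),\nu(y))}\,yx\bigr)<\nu(xy).$$

**Corollary 4.** *Let $\nu,\nu'$ be injective valuations of this kind on one algebra, with commutation forms $\Lambda,\Lambda'$. If $K(c+d)=K(c)+K(d)$, then $\Lambda(c,d)=\Lambda'(K(c),K(d))$.*

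*Proof.* Let $x,y,z$ be the elements of the common adapted basis with $\nu$-values $c$, $d$, $c+d$. By hypothesis, $xy$, $yx$ and $z$ have the same pair of values. So $z$ occurs in $xy$ and $yx$, with nonzero coefficients $\gamma$ and $\delta$.

By (1) for $\nu$, the vector $z$ does not occur in $xy-q^{\Lambda(c,d)}yx$. By (1) for $\nu'$, it does not occur in $xy-q^{\Lambda'(K(c),K(d))}yx$. Both powers of $q$ therefore equal $\gamma/\delta$, so their exponents agree. $\blacksquare$

The PBW and string valuations of quantum Schubert cells in [BG, §3.13] have commutation forms, since their leading terms multiply as in a quantum plane. We do not reprove the construction of those valuations. Given that construction, Corollary 4 is the "symplectomorphism" property of [BG], obtained without lifting the bijections to quantum cones.

## References

[BG] A. Berenstein and D. Grigoriev, *Valuations, bijections, and bases*, arXiv:2405.00470.

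[F] G. D. Forney, Jr., *Minimal realizations of linear systems: the "shortest basis" approach*, arXiv:0910.4336.

[GU] W. L. Gan and N. Upegui Keagy, *On interval decomposition of persistence modules*, arXiv:2507.01303.

[HG] G. Henselman and R. Ghrist, *Matroid filtrations and computational persistent homology*, arXiv:1606.00199.

[KK] S. Kasjan and J. Kosakowska, *Decompositions of homomorphisms of abelian $p$-groups with $p^2$-bounded target*, arXiv:2611.05156.

[R] C. M. Ringel, *Representations of quivers: first steps*, Shanghai Jiao Tong University lectures, 2010.
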